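\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\minconv}{\bf minconv}
\DeclareMathOperator{\maxconv}{\bf maxconv}
\DeclareMathOperator{\conv}{\bf conv}
\DeclareMathOperator{\hull}{\bf hull}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}

\title{Least-Area Webs and Convex Sets in the Affine Building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmejanov showed that the min-convex and max-convex hulls of a generic polygon in the $SL_3$ building intersect in the dual of a non-elliptic web, and observed that this fails for $SL_4$. We extend his theorem to $SL_r$ for every $r$. From the two convex hulls of a polygon $P$ we build a contractible complex $\hull(P)$, which equals their intersection when $r\le 3$. For generic $P$ its vertices are exactly the vertices of the least-area diskoids spanning $P$. These diskoids are dual to the reduced plabic graphs of one positroid, and those in the min-convex hull give a web basis. For $r=4$ the hull recovers the move classes of hourglass plabic graphs and the associated basis.
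\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Invariants of $SL_r$ in a tensor product of fundamental representations can be drawn as \emph{webs}, which are planar graphs in a disk with weighted edges. Webs span the invariant space $\Inv(\vec\lambda)$, and their relations are known \cite{CKM}. For $r=3$, Kuperberg \cite{Kup} singled out a basis, the non-elliptic webs. Fontaine, Kamnitzer and Kuperberg \cite{FKK} placed the duals of these webs, which are CAT(0) triangulated diskoids, in the affine building $\Delta$. The boundary of such a diskoid is a point of a variety $\Poly(\vec\lambda)$ of polygons in $\Delta$. By the geometric Satake correspondence, this variety has $\dim\Inv(\vec\lambda)$ components.

Akhmejanov \cite{Akh} recovered the diskoid from its boundary by convexity. The vertices of $\Delta$ are homothety classes of lattices. Following Faltings \cite{Fal}, let $\minconv(P)$ and $\maxconv(P)$ be the closures of a polygon $P$ under intersections and under sums of lattices, and put
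\[
\conv(P)=\minconv(P)\cap\maxconv(P).
\]
His theorem says that for $r=3$ and generic $P$ the complex $\conv(P)$ is dual to a non-elliptic web, and that one polygon from each component gives Kuperberg's basis. He also pointed out that for $r=4$ there are generic polygons with $\conv(P)=P$, and suggested that convexity might nevertheless lead to minimal webs in higher rank.

This paper extends the theorem to all $r$. For a lattice $x$, let $x^+$ be the smallest lattice containing $x$ whose class is in $\minconv(P)$. Let $x^-$ be the largest lattice contained in $x$ whose class is in $\maxconv(P)$. Then $\conv(P)$ is defined by $x^-=x^+$. We ask only that these two approximations determine each other, and let $\hull(P)$ be the subcomplex induced on
\[
\{[x] : (x^+)^-=x^- \text{ and } (x^-)^+=x^+\}.
\]
A \emph{filling} of $P$ is a simplicial map from a triangulated diskoid to $\Delta$ that has boundary $P$ and collapses no edge. Its \emph{area} is the number of triangles, and its dual is a web. As in \cite{Akh}, a polygon is \emph{generic} if its distances form a growth diagram. A \emph{general} point of a component satisfies some further open conditions, listed in \S\ref{sec:polygons}. Our main theorem combines Theorems \ref{thm:main} and \ref{thm:basis}.

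\begin{Thm*}
Let $r\ge2$, and let $P$ be a generic polygon in the $SL_r$ building.
\begin{enumerate}
\item[(a)] The complex $\hull(P)$ is a retract of $\Delta$, and so is contractible. Its vertices are exactly the vertices of the least-area fillings of $P$.
\item[(b)] There is a positroid $\M(P)$ such that a filling has least area if and only if its web is a reduced plabic graph with positroid $\M(P)$. Each such graph carries exactly one filling inside $\minconv(P)$ and exactly one inside $\maxconv(P)$.
\item[(c)] Fix one reduced graph for each positroid. As $P$ runs over general points of the components of $\Poly(\vec\lambda)$, the webs of the fillings inside $\minconv(P)$ form a basis of $\Inv(\vec\lambda)$. Every web is an integer combination of basis webs of no greater area. The same holds for $\maxconv$.
\end{enumerate}
\end{Thm*}

For $r=3$ we show that $\hull(P)=\conv(P)$ and that this complex is CAT(0) for \emph{every} polygon, generic or not. For generic $P$ the least-area filling is unique and non-elliptic, as in \cite{Akh}. For $r=4$ the hull is finite. The least-area webs of a general polygon then form one move class of the fully reduced hourglass plabic graphs of Gaetz, Pechenik, Pfannerer, Striker and Swanson \cite{GPPSS}, and those inside $\minconv(P)$ are their basis webs. For $r\ge5$ the hull can be infinite, because least-area fillings move in continuous families. For $r\geq4$ genericity cannot be dropped from (a).

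Two features of the $SL_3$ theorem are not extended here. For $r\ge4$ we prove that $\hull(P)$ is a retract, but not that its Euclidean path metric is CAT(0). For $r\ge5$ the basis in (c) is built from a choice of graphs, and we make no claim that it is rotation invariant.

The closest work in higher rank is that of Gaetz, Striker, Swanson and Wu \cite{GSSW}. They assemble each $SL_4$ move class into a three-dimensional complex called a pocket, and the idea of viewing a move class in the building is theirs. What we add for $r=4$ is the description by a convex hull and by least area. Early and Lam \cite{EL} relate the $SL_3$ diskoids to the tropical Grassmannian, and expect higher-dimensional complexes with distinguished surfaces inside them for larger $r$. Web bases for all $r$ have long been known \cite{Fon,Wes}. The point of (c) is that the basis webs have least area and are read off from the hull.

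Our tools come from several sources. The tight functions of \S\ref{sec:building} are the integer points of the tropical polytope of a distance matrix \cite{DS}, a relative of the directed tight span \cite{HK}. Webs were drawn on plabic graphs by Fraser, Lam and Le \cite{FLL}. The volumes used to prove (c) are versions of the invariants $\kappa$ of Jensen, King and Su \cite{JKS}, who use them as leading exponents of a generic basis. Lemma \ref{lem:positive} is a lattice version of the tropical Pl\"ucker relations for generic modules \cite{BK,JKS}.

We recall webs and plabic graphs in \S\ref{sec:webs}, and study the hull of an arbitrary polygon in \S\ref{sec:building}. In \S\ref{sec:polygons} we attach a positroid to a generic polygon. The main theorem is proved in \S\ref{sec:proof}, and \S\ref{sec:small} treats small $r$.

\section{$SL_r$ Webs}\label{sec:webs}

\subsection{Webs and Their Area}
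Fix integers $\vec\lambda=(\lambda_0,\ldots,\lambda_{n-1})$ with $1\le\lambda_i\le r-1$ and $\sum\lambda_i=kr$, so that $0<k<n$. Let $\Inv(\vec\lambda)$ be the space of $SL_r$-invariants in $\bigotimes_i\Lambda^{\lambda_i}\C^r$.

\begin{Def}
A \emph{web} of type $\vec\lambda$ is a bipartite graph in a disk, with edge multiplicities in $\{1,\ldots,r-1\}$, such that
\begin{enumerate}
\item there are $n$ boundary vertices, all black and univalent, labelled clockwise by $\Z/n$, and the edge at $i$ has multiplicity $\lambda_i$;
\item the multiplicities at each interior vertex sum to $r$;
\item every component meets the boundary.
\end{enumerate}
Its \emph{area} is the sum of $\deg(v)-2$ over the interior vertices $v$.
\end{Def}

A web $W$ defines an invariant $[W]\in\Inv(\vec\lambda)$ up to sign \cite{CKM,FLL}. We freely insert and contract bivalent vertices. After splitting all larger vertices into trivalent ones, the dual of $W$ is a triangulated diskoid, and the area counts its triangles. By Euler's formula a web with $f$ faces has area $2f-n-2$. So least area means fewest faces.

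Let $b_i$ be the face touching the boundary between $i-1$ and $i$. A crossing of an edge is \emph{positive} if the white endpoint is on the right. Thus the positive direction is clockwise around a white vertex, counterclockwise around a black vertex, and from $b_i$ to $b_{i+1}$.

\subsection{Plabic Graphs}
A \emph{height function} is a map $u:\Z\to\Z$ with
\[
u(i+1)-u(i)\in\{0,1\},\qquad u(i+n)=u(i)+k.
\]
Its \emph{step set} $I(u)=\{i:u(i+1)>u(i)\}$ is a $k$-subset of $\Z/n$, and determines $u$ up to a constant.

Forgetting the multiplicities of a web leaves a \emph{plabic graph} $G$. A \emph{matching} of $G$ is a set of edges covering each interior vertex exactly once, and its \emph{boundary} is the set of boundary vertices it covers. If there are matchings, their boundaries form a positroid $\M(G)$. The graph is \emph{reduced} if it has the fewest faces among graphs with that positroid \cite{MS}.

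We need only positroids without loops or coloops. They correspond to \emph{Grassmann necklaces}, which are sequences of $k$-subsets $(I_j)_{j\in\Z/n}$ with $I_j\setminus I_{j+1}=\{j\}$. Let $u_j$ be the height function with step set $I_j$ and $u_j(j)=0$. By \cite{Oh} the positroid is
\begin{equation}\label{eq:positroid}
\M=\{I(u): u(i)-u(j)\le u_j(i)\text{ for all }i,j\}.
\end{equation}
Among the $u$ with $I(u)\in\M$ and $u(j)=0$, the largest is $u_j$. The step set of the smallest is the $j$th term of the \emph{reverse necklace}. Two $k$-subsets $I,J$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$.

We use the following standard facts about a reduced graph $G$ with positroid $\M$.
\begin{enumerate}
\item[(P1)] $G$ has $\dim\M+1$ faces, where $\dim\M$ is the dimension of the positroid cell. If $\M\subsetneq\M'$ then $\dim\M<\dim\M'$. Reduced graphs with the same positroid are related by square moves and changes of bivalent vertices \cite{Pos}.
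\item[(P2)] The faces of $G$ have distinct \emph{labels} in $\M$, and $b_j$ has label $I_j$. The label sets of the graphs $G$ are exactly the maximal weakly separated collections in $\M$ that contain the necklace. A positive crossing replaces one element $a$ of the label by another element $b$. Around an interior vertex, the resulting cyclic intervals $(a,b]$ partition $\Z/n$. These are the target labels and plabic tilings of \cite{OPS}.
\item[(P3)] Each term of the necklace, and each term of the reverse necklace, is the boundary of exactly one matching of $G$; see \cite[\S5]{MS} and \cite[Lemma 3.2]{PSW}.
\item[(P4)] If $\M$ is not the uniform matroid, a bridge can be added to $G$ to give a reduced graph for a larger positroid. The old faces keep their labels, and the one new label belongs to the new necklace. (Exchange the starting points of two adjacent strands forming a descent of the bounded affine permutation; see \cite[\S7]{Lam}.)
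\item[(P5)] If $\M$ is uniform, every Pl\"ucker coordinate is a subtraction-free rational function of those indexed by the labels of $G$. This follows from (P1), (P2) and the three-term Pl\"ucker relations.
\end{enumerate}

\section{The Affine Building}\label{sec:building}

\subsection{Lattices and Polygons}
A \emph{lattice} is a free $\C[[t]]$-submodule of rank $r$ in $\C((t))^r$. The vertices of $\Delta$ are the classes $[x]=\{t^ax:a\in\Z\}$, and the simplices come from chains $x_0\subset\cdots\subset x_p\subset t^{-1}x_0$. If $x\subset y\subset t^{-1}x$ and $\dim y/x=a$, then $[x]\to[y]$ is an \emph{$\omega_a$-step}. Put
\[
\delta(x,y)=\min\{a\in\Z:t^ax\subseteq y\}.
\]
This satisfies the triangle inequality, and
\begin{equation}\label{eq:delta}
\delta(x+x',y)=\max(\delta(x,y),\delta(x',y)),\qquad
\delta(x,y\cap y')=\max(\delta(x,y),\delta(x,y')).
\end{equation}

A \emph{polygon} of type $\vec\lambda$ is a closed path in $\Delta$ whose $i$th step is an $\omega_{\lambda_i}$-step. We lift it to a chain $P=(L_i)_{i\in\Z}$ with
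\[
L_i\subset L_{i+1}\subset t^{-1}L_i,\qquad \dim L_{i+1}/L_i=\lambda_i,\qquad L_{i+n}=t^{-k}L_i,
\]
and write $D(i,j)=\delta(L_i,L_j)$. In this section $P$ is arbitrary.

\subsection{Convex Sets}
The set $\maxconv(P)$ consists of the classes of finite sums of lattices $t^aL_i$, and $\minconv(P)$ of the classes of finite intersections; see \cite{JSY}. For a lattice $x$ put
\[
u_x(i)=\delta(L_i,x),\qquad w_x(j)=\delta(x,L_j).
\]
Both $u_x$ and $-w_x$ are height functions. Conversely, if $u$ and $-w$ are height functions, put
\[
X(u)=\sum_i t^{u(i)}L_i,\qquad Y(w)=\bigcap_j t^{-w(j)}L_j .
\]
The terms are periodic in the index, so these are lattices. The approximations in the introduction are $x^-=X(u_x)$ and $x^+=Y(w_x)$. They satisfy $u_{x^-}=u_x$ and $w_{x^+}=w_x$.

Define
\[
u^*(j)=\max_i\,(D(i,j)-u(i)),\qquad w_*(i)=\max_j\,(D(i,j)-w(j)).
\]
By \eqref{eq:delta} we have $w_{X(u)}=u^*$ and $u_{Y(w)}=w_*$. The three conditions $u^*\le w$, $w_*\le u$ and $X(u)\subseteq Y(w)$ are equivalent, so the two operations form a Galois connection. Call $u$ \emph{tight} if $(u^*)_*=u$. Every $w_*$ is tight. Up to constants there are finitely many tight functions.

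\begin{Lem}\label{lem:sandwich}
A class $[x]$ lies in $\hull(P)$ if and only if $X(u)\subseteq x\subseteq Y(u^*)$ for some tight $u$. In that case $u_x=u$, $w_x=u^*$, $x^-=X(u)$ and $x^+=Y(u^*)$.
\end{Lem}
\begin{proof}
The equations $(x^+)^-=x^-$ and $(x^-)^+=x^+$ are equivalent to $(w_x)_*=u_x$ and $(u_x)^*=w_x$. If they hold, take $u=u_x$. Conversely, the two inclusions give
\[
u\ge u_x\ge u_{Y(u^*)}=u,\qquad u^*=w_{X(u)}\le w_x\le u^*.\qedhere
\]
\end{proof}

In particular $P\subseteq\conv(P)\subseteq\hull(P)$. The vertices of $\conv(P)$ correspond to the tight $u$ with $X(u)=Y(u^*)$.

\subsection{Two Properties of $\hull$}

\begin{Prop}\label{prop:retract}
There is a simplicial retraction of $\Delta$ onto $\hull(P)$. Hence $\hull(P)$ is contractible.
\end{Prop}
\begin{proof}
Given $x$, let $u=(w_x)_*$ and $\rho(x)=X(u)+(x\cap Y(u^*))$. By Lemma \ref{lem:sandwich}, $\rho$ takes values in the hull and fixes it. If $x$ grows then $u$ decreases, so $X(u)$ and $Y(u^*)$ both grow. Thus $\rho$ preserves inclusions. It also commutes with $t$, so it maps simplices to simplices. Finally, $\Delta$ is contractible.
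\end{proof}

The next proposition measures the difference between $\hull$ and $\conv$, and explains why $r=3$ is special.

\begin{Prop}\label{prop:thickness}
If $u$ is tight, the module $Y(u^*)/X(u)$ can be generated by $\max(r-3,0)$ elements.
\end{Prop}
\begin{proof}
Write $w=u^*$ and $y=Y(w)$. We have $t^{u(i)}L_i\subseteq X(u)\subseteq y\subseteq t^{-w(i)}L_i$. So the module is zero unless $u(i)+w(i)>0$ for all $i$, which we now assume.

In $y/ty$, let $U_i$ be the image of $t^{u(i)}L_i$ and let $H_j$ be the image of $y\cap t^{1-w(j)}L_j$. Then $U_i\subseteq H_j$ exactly when $u(i)+w(j)>D(i,j)$. In particular $U_i\subseteq H_i$. Since $u=w_*$ and $w=u^*$, no $U_i$ lies in every $H_j$, and no $H_j$ contains every $U_i$. So the image $S=\sum U_i$ of $X(u)$ satisfies
\[
0\ne U_i\subseteq S\cap H_i\ne S .
\]
Suppose that $\dim S\le2$. Then each $U_i$ is a line. The lattices $t^{u(i)}L_i$ and $t^{u(i+1)}L_{i+1}$ are nested, so $U_i=U_{i+1}$ for all $i$. This gives $S=U_i$, a contradiction. Hence $\dim S\ge3$, and Nakayama's lemma finishes the proof.
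\end{proof}

\section{Growth Diagrams and Polygon Configurations}\label{sec:polygons}

\subsection{The Polygon Space}
Let $\Poly(\vec\lambda)$ be the variety of polygons of type $\vec\lambda$ for which $L_0$ is the standard lattice. For $i\le j\le i+n$, let $\gamma_{i,j}$ be the partition, with $r$ parts, that records the elementary divisors of $L_j/L_i$. The polygon is \emph{generic} if these partitions obey the growth rule
\begin{equation}\label{eq:growth}
\gamma_{i+1,j+1}=\sort(\gamma_{i+1,j}+\gamma_{i,j+1}-\gamma_{i,j})\qquad(i<j<i+n).
\end{equation}

\begin{Thm}[\cite{FK,Akh2}; see {\cite[\S4]{Akh}}]\label{thm:components}
The variety $\Poly(\vec\lambda)$ has $\dim\Inv(\vec\lambda)$ irreducible components. On a dense open subset of each component the $\gamma_{i,j}$ are constant and satisfy \eqref{eq:growth}. The values of $\gamma_{0,0},\ldots,\gamma_{0,n}$ on this subset determine the component.
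\end{Thm}

Put $\vol x=\dim x/(x\cap L_0)-\dim L_0/(x\cap L_0)$. A point of a component is \emph{general} if the partitions $\gamma_{i,j}$, and the numbers $\vol X(u)$ and $\vol Y(-u)$ for all height functions $u$, take the values that they have on a dense open subset of the component. These are finitely many conditions, and general points are generic.

\subsection{The Positroid Associated to a Generic Polygon}
Let $P$ be generic. The number $-D(i,j)$ is the last part of $\gamma_{i,j}$. Sorting a vector cannot increase its last entry, so \eqref{eq:growth} gives
\begin{equation}\label{eq:monge}
D(i+1,j)-D(i,j)\le D(i+1,j+1)-D(i,j+1)\qquad(i<j<i+n).
\end{equation}
Parts (a) and (b) of the main theorem use no other consequence of genericity.

Let $u_j=u_{L_j}=D(\cdot,j)$ and $I_j=I(u_j)$. Since $0<\lambda_j<r$, we have $j\in I_j\setminus I_{j+1}$. By \eqref{eq:monge} every other element of $I_j$ lies in $I_{j+1}$. So $(I_j)$ is a Grassmann necklace, and by \eqref{eq:positroid} its positroid is
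\[
\M(P)=\{I(u):u(i)-u(j)\le D(i,j)\text{ for all }i,j\}.
\]
Its reverse necklace consists of the step sets of the functions $-D(j,\cdot)$. Note that $\M(P)$ determines $D$.

\begin{Prop}\label{prop:tight}
A height function $u$ is tight if and only if $I(u)$ lies in $\M(P)$ and is weakly separated from every $I_j$.
\end{Prop}
\begin{proof}
Call a function on $[j,j+n]$ a \emph{valley} if it weakly decreases and then weakly increases. Equivalently, its sublevel sets are intervals, so a maximum of valleys is a valley. Put $g_j=u-u_j$. This function is periodic, rises on $I(u)\setminus I_j$, and falls on $I_j\setminus I(u)$. If $I(u)\in\M(P)$, then $g_j$ is largest at $j$. In that case $I(u)$ is weakly separated from $I_j$ exactly when $g_j$ is a valley on $[j,j+n]$.

By \eqref{eq:monge}, the increment $u_l(i+1)-u_l(i)$ weakly increases with $l$ on $[i+1,i+n]$, and it has period $n$ in $l$. So for $j\le l\le j+n$, the function $u_l-u_j$ weakly decreases on $[j,l]$ and weakly increases on $[l,j+n]$. A tight $u$ is the maximum of the functions $u_l-u^*(l)$. It therefore satisfies the inequalities defining $\M(P)$, and each $g_j$ is a valley.

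Conversely, suppose that $I(u)\in\M(P)$ and each $g_j$ is a valley. Since $\min g_j=-u^*(j)$, tightness says that every $i$ minimizes some $g_j$. This is clear if some $g_j$ is constant. Otherwise the minimizers of $g_j$ in $[j,j+n]$ form an interval $J_j\subset(j,j+n)$. The difference $g_{j+1}-g_j$ takes only the values $0$ and $1$. Hence either every minimizer of $g_j$ minimizes $g_{j+1}$, or the reverse holds. A common minimizer is not congruent to $j$ or $j+1$, so $J_j\cap J_{j+1}\ne\emptyset$. The union of the $J_j$ is then an interval unbounded in both directions, which is $\Z$.
\end{proof}

By (P2), the step sets of tight functions are therefore exactly the labels that occur in reduced graphs for $\M(P)$.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Least-Area Fillings}
We describe fillings on the side of the web.

\begin{Def}
A \emph{filling} of $P$ is a web $W$ together with a vertex of $\Delta$ for each face. The face $b_i$ must receive $[L_i]$, and a positive crossing of an edge of multiplicity $a$ must be an $\omega_a$-step. We say that $W$ \emph{fills} $P$.
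\end{Def}

Given a path of faces from $b_0$ to $F$, start with $L_0$ and choose representatives so that each positive crossing has the form $x\subset x'\subset t^{-1}x$. This gives a lattice $x_F$, whose volume depends only on $W$ and the path. A positive loop around an interior vertex multiplies the lattice by $t^{-1}$. So the faces at a vertex map to a simplex, and the definition agrees with the one in the introduction.

Throughout this subsection $P$ is generic. Let $\eta$ be an integer-valued function on lattices that weakly increases under inclusion and satisfies $\eta(t^{-1}x)=\eta(x)+1$. Around each interior vertex of a filling, $\eta$ increases at exactly one positive crossing. The edges so selected form a matching $M_\eta$, whose boundary is the step set of $i\mapsto\eta(L_i)$.

\begin{Prop}\label{prop:lower}
If $W$ fills $P$, then $\M(P)\subseteq\M(W)$.
\end{Prop}
\begin{proof}
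Let $I(u)\in\M(P)$, and take $\eta(x)=\min_j(u(j)+\delta(x,L_j))$. The inequalities defining $\M(P)$ give $\eta(L_i)=u(i)$. So $M_\eta$ has boundary $I(u)$.
\end{proof}

Now let $G$ be a reduced graph with positroid $\M(P)$. Along a path from $b_0$ to $F$, start with $u_0$. At a positive crossing that replaces $a$ by $b$, subtract the indicator function of $(a,b]+n\Z$, and at the reverse crossing add it. This gives a height function $u_F$ whose step set is the label of $F$. It is tight by Proposition \ref{prop:tight}. By (P2), a positive loop around a vertex subtracts $1$. We always use the same path for $u_F$ and $x_F$, and extend it by one crossing when we pass to a neighboring face.

\begin{Prop}\label{prop:construct}
Suppose that $\Theta$ assigns to each tight $u$ a lattice with $X(u)\subseteq\Theta(u)\subseteq Y(u^*)$. Suppose also that $\Theta$ reverses order and that $\Theta(u+1)=t\Theta(u)$. Then $F\mapsto[\Theta(u_F)]$ is a filling of $P$, for a unique choice of multiplicities on $G$.
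\end{Prop}
\begin{proof}
By Lemma \ref{lem:sandwich} we have $u_{\Theta(u)}=u$, so faces with different labels receive different vertices. Also $\Theta(u_j)=L_j$, since $X(u_j)=L_j=Y(u_j^*)$. A positive crossing from $F$ to $F'$ has $u_F-1\le u_{F'}\le u_F$. Hence
\[
\Theta(u_F)\subsetneq\Theta(u_{F'})\subsetneq t^{-1}\Theta(u_F).
\]
Give the edge the multiplicity $\dim\Theta(u_{F'})/\Theta(u_F)$. Around a vertex these numbers sum to $\dim t^{-1}x/x=r$.
\end{proof}

The choices $\Theta(u)=X(u)$ and $\Theta(u)=Y(u^*)$ give the \emph{lower} and \emph{upper} fillings on $G$. Every other filling on $G$ lies between them.

\begin{Prop}\label{prop:rigid}
Every filling of $P$ with underlying graph $G$ satisfies $X(u_F)\subseteq x_F\subseteq Y(u_F^*)$ for all $F$.
\end{Prop}
\begin{proof}
Fix $j$ and take $\eta=\delta(\cdot,L_j)$. The matching $M_\eta$ has boundary $I_j$, so by (P3) it is the same for all fillings on $G$. This matching records how $\eta$ changes along any path from $b_0$. So $\delta(x_F,L_j)$ is the same as in the lower filling, where it equals $u_F^*(j)$.

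Next take $\eta=-\delta(L_j,\cdot)$. The boundary of $M_\eta$ now belongs to the reverse necklace, and the same argument gives $\delta(L_j,x_F)=u_F(j)$. These equalities, for all $j$, give the two inclusions.
\end{proof}

\begin{Thm}\label{thm:main}
Let $P$ be a generic polygon.
\begin{enumerate}
\item A filling of $P$ has least area if and only if its graph is reduced with positroid $\M(P)$. Such a filling sends distinct faces to distinct vertices.
\item On each such graph, the upper filling is the only one inside $\minconv(P)$, and the lower filling is the only one inside $\maxconv(P)$.
\item The vertices of the contractible complex $\hull(P)$ are exactly the vertices of the least-area fillings.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition \ref{prop:lower} and (P1), a web that fills $P$ has at least $\dim\M(P)+1$ faces. Equality holds exactly when it is reduced with positroid $\M(P)$, and Proposition \ref{prop:construct} shows that the bound is attained.

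By Proposition \ref{prop:rigid} and Lemma \ref{lem:sandwich}, a least-area filling lies in $\hull(P)$ and satisfies
\[
u_{x_F}=u_F,\qquad x_F^-=X(u_F),\qquad x_F^+=Y(u_F^*).
\]
The first equality gives injectivity, and the other two give (2).

It remains to find a least-area filling through a given $[x]\in\hull(P)$. The function $u_x$ is tight. By Proposition \ref{prop:tight} and (P2), its step set labels a face of some reduced graph $G$ for $\M(P)$. For tight $u$ put
\[
m(u)=\max_i\,(u(i)-u_x(i)),\qquad \Theta(u)=X(u)+t^{m(u)}x .
\]
Then $\Theta$ reverses order, $\Theta(u+1)=t\Theta(u)$, and $\Theta(u_x)=x$. Since $u_x+m(u)\ge u$, we have
\[
t^{m(u)}x\subseteq Y\big((u_x+m(u))^*\big)\subseteq Y(u^*).
\]
So Proposition \ref{prop:construct} gives a filling on $G$ through $[x]$. Contractibility is Proposition \ref{prop:retract}.
\end{proof}

\subsection{The Web Basis}
For a general point of a component $Z$, the webs of the upper and lower fillings on $G$ depend only on $Z$ and $G$. We first show that each of them determines $Z$. We then show that these webs are linearly independent.

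Both steps use the variety $\mathcal Y_{N,K}$ of chains
\[
L_0\subseteq L_1\subseteq\cdots\subseteq L_N=t^{-K}L_0,\qquad tL_{i+1}\subseteq L_i,
\]
where $L_0$ is the standard lattice. The \emph{weight} of a chain is the sequence $\mu_i=\dim L_{i+1}/L_i$, whose entries may now equal $0$ or $r$. For $0<i<N$, we may replace $L_i$ by any lattice between
\[
\underline L_i=L_{i-1}+tL_{i+1}\qquad\text{and}\qquad \overline L_i=L_{i+1}\cap t^{-1}L_{i-1},
\]
and by no other. The volumes of these two lattices sum to $\vol L_{i-1}+\vol L_{i+1}$. If $L_i=\overline L_i$ for all $0<i<N$, induction gives first $L_i=L_N\cap t^{-1}L_{i-1}$ and then $L_i=t^{-\min(i,K)}L_0$. We call this the \emph{highest chain}.

For a chain in $\mathcal Y_{n,k}$ define $X(u)$ as before. Put $v(I)=\vol X(u)$, where $I(u)=I$ and $u(0)=0$. Call the chain \emph{positive} if there is a $k\times n$ matrix over $\mathbb R((z))$, with columns $0,\ldots,n-1$, whose maximal minors $p_I$ have positive leading coefficient and valuation $v(I)$.

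\begin{Lem}\label{lem:positive}
Positive chains are dense in $\mathcal Y_{n,k}$. In particular, general polygons are positive.
\end{Lem}
\begin{proof}
The highest chain has $v(I)=r\,|I\cap[k,n)|$. To see that it is positive, take a real matrix with positive maximal minors and multiply its last $n-k$ columns by $z^r$.

Next suppose that a positive chain has $L_i=\overline L_i$. Replace $L_i$ by a general lattice $L$ between $\underline L_i$ and $\overline L_i$ with $\dim L/\underline L_i=c$. The term $t^{u(i)}L_i$ is redundant in $X(u)$ unless $i\in I(u)$ and $i-1\notin I(u)$. In that case let $u'$ be obtained by adding $1$ to $u$ on $i+n\Z$, so that $I(u')=I(u)\setminus\{i\}\cup\{i-1\}$. Then $X(u')$ is the sum of the remaining terms of $X(u)$, and it contains $t^{u(i)}\underline L_i$. Since $L$ is general, the new value of $v(I(u))$ is
\[
\min\big(v(I(u)),\;v(I(u'))+c\big).
\]
Adding $z^c$ times column $i-1$ to column $i$ has exactly this effect on the valuations of the minors, and keeps the leading coefficients positive. So the new chain is positive.

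We now use downward induction on $\sum\vol L_i$. A chain other than the highest has $L_i\ne\overline L_i$ for some $i$. Replace $L_i$ by $\overline L_i$. Among chains of the resulting weight, those whose $i$th lattice is maximal form an open set $U$, and positive chains are dense in $U$ by induction. On $U$ the volume of $\underline L_i$ is constant. Shrinking the $i$th lattice to its original volume therefore defines a Grassmann bundle over $U$, which contains the original chain. By the previous paragraph, positive chains are dense in this bundle.

For the last statement, recall that $v$ is constant on the general points of a component.
\end{proof}

\begin{Prop}\label{prop:distinct}
If general points $P\in Z$ and $P'\in Z'$ have the same lower web on a reduced graph $G$, or the same upper web, then $Z=Z'$.
\end{Prop}
\begin{proof}
Passing to the dual lattices $L_{-i}^\vee$ reflects fillings and exchanges $\minconv$ with $\maxconv$. So it suffices to treat lower webs. The hypothesis gives $\M(P)=\M(P')$, and says that $v_P$ and $v_{P'}$ agree on the labels of $G$.

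Add bridges as in (P4) until the positroid is uniform. Each new label is the $j$th necklace term of a positroid containing $\M(P)$, for some $j$. By \eqref{eq:positroid} it has a height function $u$ with $u(j)=0$ and $u\ge u_j$. Then $L_j\subseteq X(u)\subseteq X(u_j)=L_j$. As $\vol L_j$ depends only on $\vec\lambda$, the functions $v_P$ and $v_{P'}$ agree on the new labels too. By Lemma \ref{lem:positive} and (P5), they agree everywhere.

Let $h_j$ be the largest height function with $h_j(j)=0$. As above, $X(h_j)=L_j$. So $X(\min(h_0,h_j+a))=L_0+t^aL_j$ for every $a\in\Z$. The volume of this lattice is the sum of $\max(\gamma-a,0)$ over the parts $\gamma$ of $\gamma_{0,j}$. Thus $v$ determines every $\gamma_{0,j}$, and Theorem \ref{thm:components} gives $Z=Z'$.
\end{proof}

Let $\chi_W(P)$ be the Euler characteristic of the projective variety of fillings of $P$ with web $W$. These functions were proposed in \cite[\S6]{FKK}. The next lemma combines the convolution construction of \cite{Gin} with the ladders of \cite{CKM}.

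\begin{Lem}\label{lem:euler}
Given finitely many webs $W_s$ of type $\vec\lambda$, the signs of the $[W_s]$ can be chosen so that every linear relation among them also holds among the functions $\chi_{W_s}$.
\end{Lem}
\begin{proof}
Let $\varphi$ be a constructible function on $\mathcal Y_{N,K}$. Define $E_i\varphi$ at a chain by integrating $\varphi$, with respect to Euler characteristic, over the chains obtained by shrinking $L_i$ by one dimension. Define $F_i\varphi$ likewise by enlarging $L_i$. For $i\ne j$ the operators $E_i$ and $F_j$ commute, since the two modifications can be made in either order. In $[E_i,F_i]$ the off-diagonal terms cancel, leaving multiplication by
\[
\dim L_i/\underline L_i-\dim\overline L_i/L_i=\mu_{i-1}-\mu_i .
\]
The operators are nilpotent, so the Serre relations follow and $\mathfrak{sl}_N$ acts. The indicator function of the highest chain generates an irreducible module of highest weight $(r^K,0^{N-K})$. By skew Howe duality this module is isomorphic to $\bigoplus_\mu\Inv(\mu)$, where $\mu$ runs over the weights.

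A monomial in the divided powers of the $E_i$ and $F_i$ is drawn as a ladder web. Applied to the highest weight vector of $\bigoplus_\mu\Inv(\mu)$, it gives the invariant of the ladder \cite{CKM}. Applied to the indicator function, it gives the Euler characteristic of the fillings of the ladder, because the flag variety of $\C^a$ has Euler characteristic $a!$.

By \cite[\S5.3]{CKM}, for large $N$ and $K$ each $W_s$ can be redrawn as a ladder. This uses isotopy, splitting of vertices, reversal of strands, and extra strands labelled $0$ or $r$. We may take the extra strands to end in the same positions for all $s$. These operations change the invariant at most by a sign. They do not change the variety of fillings, since the two sides of an extra strand receive the same vertex of $\Delta$. The isomorphism of modules therefore sends $\pm[W_s]$ to $\chi_{W_s}$.
\end{proof}

\begin{Thm}\label{thm:basis}
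Fix one reduced graph for each positroid, and a general point $P_a$ of each component of $\Poly(\vec\lambda)$. Let $W_a$ be the web of the lower filling of $P_a$ on the graph chosen for $\M(P_a)$. Then the $[W_a]$ form a basis of $\Inv(\vec\lambda)$. The invariant of any web $W$ is an integer combination of those $[W_a]$ whose area is at most that of $W$. The same holds for upper fillings.
\end{Thm}
\begin{proof}
Order the components by increasing $\dim\M(P_a)$, keeping those with the same positroid together. Within such a group, order them by increasing $\sum_F\vol X(u_F)$.

Suppose that $W_b$ fills $P_a$, with $a\ne b$. By Proposition \ref{prop:lower}, $\M(P_a)\subseteq\M(P_b)$. If the inclusion is strict, then $a<b$. Otherwise Proposition \ref{prop:rigid} shows that $\vol X(u_F)$ is at most as large for $P_a$ as for $P_b$, on every face $F$. By Proposition \ref{prop:distinct} one of these inequalities is strict, so again $a<b$.

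Proposition \ref{prop:rigid} also shows that $W_a$ fills $P_a$ in exactly one way, since $x_F\supseteq X(u_F)$ and the volumes are equal. Hence the matrix $(\chi_{W_b}(P_a))$ is unitriangular. By Lemma \ref{lem:euler} the $[W_a]$ are independent, and by Theorem \ref{thm:components} they form a basis.

Now write $[W]=\sum c_b[W_b]$. Apply Lemma \ref{lem:euler} and evaluate at the $P_a$. Unitriangularity shows that the $c_b$ are integers. If $b$ is the last index with $c_b\ne0$, then $\chi_W(P_b)=\pm c_b$, so $W$ fills $P_b$. The area of $W$ is therefore at least that of $W_b$, which is at least that of every earlier $W_a$.

For upper fillings, use $Y(u_F^*)$ and reverse the inequalities between volumes.
\end{proof}

\section{Small Rank and Examples}\label{sec:small}

We first describe a least-area filling of a generic polygon near an interior face. Contract all bivalent vertices that lie between interior vertices. The part of a reduced graph cut out by a disk is reduced, and a reduced graph with at most four legs has no interior face other than a single square. It follows that an interior face has at least four sides, that it shares at most one edge with any other face, and that every $4$-cycle bounds a face.

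Let $F$ be an interior face with $2m$ sides, and let $x=x_F$. Its neighbors give distinct subspaces $A_1,B_1,\ldots,A_m,B_m$ of $t^{-1}x/x$ in cyclic order, where the $A_s$ come from positive crossings out of $F$. We have $A_s,A_{s+1}\subsetneq B_s$, and the multiplicities around $F$ are $\dim A_s$ and $\codim B_s$.

If $m=2$, neither $A_1,A_2$ nor $B_1,B_2$ are nested. Otherwise the quadrilateral could be filled by two triangles, which would lower the area. Therefore
\begin{equation}\label{eq:square}
2\le\dim(A_1+A_2)\le\dim(B_1\cap B_2)\le r-2 .
\end{equation}

\begin{Thm}\label{thm:three}
Let $r=3$. For every polygon $P$, the complex $\conv(P)$ equals $\hull(P)$ and is CAT(0). If $P$ is generic, it has a unique least-area filling. The web of this filling is non-elliptic, and its vertices are those of $\conv(P)$.
\end{Thm}
\begin{proof}
By Proposition \ref{prop:thickness}, $X(u)=Y(u^*)$ for every tight $u$, so $\hull(P)=\conv(P)$. This is a contractible subcomplex of a two-dimensional building. Its vertex links have girth at least $6$, so it is CAT(0).

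If $P$ is generic, \eqref{eq:square} excludes square faces. By (P1) the reduced graph is unique, and by Proposition \ref{prop:rigid} it carries only one filling. The rest follows from Theorem \ref{thm:main}.
\end{proof}

For $r=4$, a web with its bivalent vertices contracted is an \emph{hourglass plabic graph}, and its edges of multiplicity $2$ are called \emph{hourglasses}. We recall some notions from \cite{GPPSS}, in the form given in \cite[\S2]{EG}. The \emph{moves} are contraction, the square move at a square face without hourglasses, and the benzene move. The last of these exchanges the multiplicities $1$ and $2$ on a hexagonal face where they alternate. A web is \emph{fully reduced} if no web in its move class has a $4$-cycle through an hourglass. It is \emph{top} if, on each benzene face, the white end of each hourglass precedes the black end in clockwise order. By \cite{GPPSS}, there are $\dim\Inv(\vec\lambda)$ move classes of fully reduced webs, and the invariants of the top webs form a basis.

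\begin{Thm}\label{thm:four}
Let $r=4$. Then $\hull(P)$ is finite for every polygon. For a general point $P$ of a component, the webs of the least-area fillings form one move class of fully reduced webs, and the fillings inside $\minconv(P)$ give its top webs. This is a bijection from components to move classes.
\end{Thm}
\begin{proof}
By Proposition \ref{prop:thickness}, each $Y(u^*)/X(u)$ is cyclic, so it has finitely many submodules. This proves finiteness. Now choose a general point in each component $Z$, and let $\mathcal S(Z)$ be the set of webs of its least-area fillings.

\smallskip\noindent\emph{Step 1: moves lift to fillings.}
At a square face, \eqref{eq:square} forces all four multiplicities to be $1$. Replacing $x$ by the lattice given by $A_1+A_2=B_1\cap B_2$ performs the square move. At a benzene face there are two cases. If the $A_s$ are lines, they span a hyperplane containing the $B_s$. If the $B_s$ are hyperplanes, they meet in a line contained in the $A_s$. Replacing $[x]$ by the vertex given by this hyperplane or line performs the benzene move. So $\mathcal S(Z)$ is closed under moves. Since its square faces have no hourglasses, it is a union of fully reduced classes.

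\smallskip\noindent\emph{Step 2: raising faces.}
A \emph{raising} changes a filling by enlarging a single $x_F$ by one dimension. We claim that every least-area filling other than an upper one admits a raising.

Put $y_F=Y(u_F^*)$ and start at a face with $x_F\ne y_F$, which is necessarily interior. The cyclic module $y_F/x_F$ has a unique minimal nonzero submodule $x'/x_F$. Suppose that $x'\subseteq x_{F'}$ for all positive crossings from $F$ to a face $F'$. Then we may replace $x_F$ by $x'$. The inclusions stay strict because $u_{x'}=u_F$.

Otherwise $y_F/x_F\to y_{F'}/x_{F'}$ is injective for some such $F'$, and we continue from $F'$. We can never return to a face already visited. Indeed, the composite around a closed positive path is multiplication by a positive power of $t$, which is not injective on a nonzero module of finite length. This proves the claim.

A raising at $F$ lowers each $\dim A_s$ from $2$ to $1$ and raises each $\codim B_s$ from $1$ to $2$. At a hexagon it is therefore a benzene move. Call a label $I(u)$ \emph{movable} if $X(u)\ne Y(u^*)$. The claim shows that a face with a movable label is raised at some point on the way from the lower filling to the upper one. Such a face is neither a square nor adjacent to one along an edge, because the edges of a square always have multiplicity $1$. By (P1), a movable label thus occurs in every reduced graph for $\M(P)$, always with the same number of sides.

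\smallskip\noindent\emph{Step 3: the upper and lower webs are move equivalent.}
Fix a graph for each positroid. Let $\beta(Z)$ and $\tau(Z)$ be the classes of the lower and upper webs of $Z$, and let $v_Z$ be the vector $(\vol X(u_F))_F$. If $\beta(Z')\subseteq\mathcal S(Z)$, then the two positroids agree, and $v_Z\le v_{Z'}$ by Proposition \ref{prop:rigid}. Together with Proposition \ref{prop:distinct}, this shows that $\beta$ is injective. The same argument applies to $\tau$. By counting, both are bijections onto the set of classes.

So there is a permutation $\sigma$ of the components with $\beta(\sigma Z)=\tau(Z)\subseteq\mathcal S(Z)$. Then $v_Z\le v_{\sigma Z}$ for all $Z$. Going around a cycle of $\sigma$ gives equality, so $\sigma Z=Z$ by Proposition \ref{prop:distinct}. Hence $\beta(Z)=\tau(Z)$.

\smallskip\noindent\emph{Step 4: conclusion.}
By Steps 1 and 3, moves lead from the lower filling to a filling with the upper web. By Proposition \ref{prop:rigid} this is the upper filling. Every movable face changes along the way, and it can do so only by a benzene move. So every movable face is a hexagon, and every raising is a benzene move. By Step 2 and (P1), $\mathcal S(Z)$ is the single class $\tau(Z)$.

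Finally, a benzene face can be raised exactly when its positive outward crossings are the hourglasses, that is, when black precedes white on them. So a web in $\mathcal S(Z)$ is top exactly when its filling admits no raising. By Step 2 these are the upper fillings.
\end{proof}

\begin{Ex}\label{ex:hexagon}
Let $r\ge3$. Take a lattice $y$ and independent vectors $e_1,e_2,e_3\in t^{-1}y/y$. Let $y_S$ be the lattice generated by $y$ and the $e_s$ with $s\in S$. Consider the hexagon
\[
P=(y_1,\,y_{12},\,y_2,\,y_{23},\,y_3,\,y_{13})
\]
of type $(1,r-1,1,r-1,1,r-1)$. Every polygon of this type with six distinct vertices has this form. Such polygons form a single open orbit, so $P$ is general.

The hexagon has no chords, so the cone with apex $[y]$ is a least-area filling. Its web has no square face, so it gives the only reduced graph. We have $y^+=y$ and $y^-=ty_{123}$. Hence $\hull(P)$ consists of $P$ and the lattices between $ty_{123}$ and $y$, that is, the subspaces of $\C^{r-3}$. For $r=3$ there is one interior vertex. For $r=4$ there are two, exchanged by a benzene move, and $\conv(P)=P$. For $r\ge5$ there are infinitely many. In particular the bound in Proposition \ref{prop:thickness} is attained.
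\end{Ex}

\begin{Ex}
Let $r\ge4$, and form $P'$ by inserting the detour $y_1,y_{123},y_1$ into the hexagon above. The cone with apex $[y]$, together with this extra edge, is a filling with eight faces. The polygon has seven distinct vertices, so a filling with fewer faces would fill the hexagon with no interior face. That is impossible, so this filling has least area. For $P'$, however, $(y^-)^+=ty_{123}\ne y=y^+$. Thus $[y]\notin\hull(P')$, and Theorem \ref{thm:main}(3) fails without genericity.
\end{Ex}

\end{document}
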